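\documentclass[11pt, reqno]{amsart}
\usepackage[top=2.7cm,left=2.8cm,right=2.8cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm2}{Theorem}
\newtheorem{cor2}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\cl}{cl}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}

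\begin{document}

\title[The motive of a Gushel--Mukai fourfold as an algebra]{The Chow motive of a Gushel--Mukai fourfold\\ as an algebra object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gushel--Mukai varieties of dimension 3, 5 and 6 are known to admit a multiplicative Chow--K\"unneth decomposition, and the same was expected in dimension 4. We settle this last case in the negative\,: a very general Gushel--Mukai fourfold has no such decomposition. We also prove a Torelli-type theorem\,: the Chow motive, as an algebra object, determines a very general Gushel--Mukai fourfold up to countably many possibilities, whereas the Hodge structure, the Kuznetsov component and the underlying Chow motive are all constant in four-dimensional families. Both results rest on the computation of the infinitesimal invariant of a one-cycle built from the Chern classes. Along a general fiber of the period map, this invariant is the symplectic form of a double EPW sextic.
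\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Multiplicative decompositions for Gushel--Mukai varieties}
The Chow motive $\h(X)$ of a smooth complex projective variety $X$ is an algebra object, with multiplication $\h(X)\otimes\h(X)\to\h(X)$ given by the small diagonal of $X^3$. A \emph{Chow--K\"unneth decomposition} is a decomposition $\h(X)=\bigoplus_i\h^i(X)$ such that the cohomology of $\h^i(X)$ is $\HH^i(X,\Q)$. Following Shen and Vial \cite{SV}, it is called \emph{multiplicative} if the multiplication sends $\h^i(X)\otimes\h^j(X)$ to $\h^{i+j}(X)$ for all $i$ and $j$. K3 surfaces have such a decomposition by the work of Beauville and Voisin \cite{BV}, and so do cubic fourfolds by the work of Diaz and of Fu, Laterveer and Vial\,; see \cite{FLV}.

A \emph{Gushel--Mukai variety} (GM variety for short) is a smooth Fano variety of dimension $n$, Picard number $1$, index $n-2$ and degree $10$. These exist for $3\leq n\leq 6$. Laterveer \cite{La21} constructed a multiplicative Chow--K\"unneth decomposition for $n=5$ and expressed the expectation that one exists in every dimension. For $n=6$, Bolognesi and Laterveer \cite{BL} obtained it modulo algebraic equivalence. Xu has recently established it modulo rational equivalence, both for $n=3$ \cite[Example~4.14]{Xu25} and for $n=6$ \cite[Theorem~3.6]{Xu26}. We show that the remaining case behaves differently\,:

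\begin{thm2}\label{thm:mck}
Let $X$ be a very general GM fourfold. Then $X$ has no multiplicative Chow--K\"unneth decomposition. Moreover, the classes $c_1(X)^3$ and $c_1(X)\,c_2(X)$ are linearly independent in $\CH^3(X)$.
\end{thm2}

Since $\HH^6(X,\Q)$ is one-dimensional, the subring of $\CH^*(X)$ generated by the Chern classes does not inject into cohomology. In other words, the Franchetta property fails for GM fourfolds. The theorem also shows that the conjecture that Fano varieties of K3 type have a multiplicative Chow--K\"unneth decomposition (\cite[Conjecture~1.1]{La20}, \cite[Question~1]{FLV}) fails in Picard number one.

\subsection*{A Torelli-type theorem}
The moduli space of GM fourfolds has dimension $24$, while their periods vary in dimension $20$ \cite{DIM}. Debarre and Kuznetsov \cite{DK18, DK19} explained the difference. A GM fourfold determines a Lagrangian subspace $A\subset\bigwedge^3\C^6$, the period depends only on $A$, and the fourfolds with a given general $A$ are parametrized by a sextic hypersurface $Z_A\subset\PP^5$. Such fourfolds are called \emph{period partners}.

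Period partners are hard to tell apart. They are birational \cite{DK18}, their Kuznetsov components are equivalent \cite[Theorem~1.6]{KP23}, and their Chow motives are isomorphic \cite[Theorem~8.2]{FM}. For general partners, Laterveer, Mazzanti and Vial \cite[Corollary~3.8]{LMV} have found an isomorphism of transcendental motives that respects the intersection forms. Our second result is that the algebra structure does see the four missing parameters\,:

\begin{thm2}\label{thm:torelli}
Let $X$ be a very general GM fourfold. Up to isomorphism, there are at most countably many GM fourfolds $X'$ such that $\h(X)$ and $\h(X')$ are isomorphic as algebra objects.
\end{thm2}

For some partners the difference is visible on the Chow rings alone\,:

\begin{cor2}\label{cor:rings}
A very general GM fourfold $X$ has a period partner $X'$ such that the graded $\Q$-algebras $\CH^*(X)$ and $\CH^*(X')$ are not isomorphic.
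\end{cor2}

Fu and Vial \cite{FV} proved that two cubic fourfolds with Fourier--Mukai equivalent Kuznetsov components have isomorphic motives as Frobenius algebra objects. By Corollary~\ref{cor:rings}, the analogous statement for GM fourfolds is false.

\subsection*{A one-cycle and a symplectic form}
All of the above is deduced from the study of the homologically trivial one-cycle
\begin{equation}\label{eq:a}
a_X:=\tfrac18\bigl(20\,c_1(X)\,c_2(X)-17\,c_1(X)^3\bigr)\in\CH^3(X).
\end{equation}
In a family of GM fourfolds with constant periods, this cycle has an infinitesimal invariant, which is a two-form on the base with values in the flat line bundle $\cH^{1,3}$\,; see \S\ref{sec:inf}. On the other hand, O'Grady \cite{OG} showed that for general $A$ the sextic $Z_A$ has a double cover $\widetilde Z_A$ which is a hyper-K\"ahler fourfold, called a double EPW sextic.

\begin{thm2}\label{thm:form}
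Let $A$ be general. The infinitesimal invariant of the cycle \eqref{eq:a} over the smooth locus of $Z_A$ pulls back, in a flat trivialization of $\cH^{1,3}$, to a non-zero multiple of the symplectic form of $\widetilde Z_A$.
\end{thm2}

The main point is to show that the invariant is not identically zero. For this we use the fourfolds containing a plane, which are obtained from a K3 surface $S$ together with a point $p\in S$. Their periods depend only on $S$, and we find that $a_X$ corresponds to the zero-cycle $2(o_S-p)$, where $o_S$ is the Beauville--Voisin class.

Detecting cycles by two-forms on a parameter space is Mumford's idea \cite{Mu}, and the infinitesimal invariants that we use are those of Voisin \cite{Vo94}. That a primitive class of an ambient variety can restrict to a non-zero homologically trivial cycle is a phenomenon discovered by Nori \cite{No}, for complete intersections of large degree. Blow-ups were used by Beauville \cite{Be} to obstruct multiplicative splittings. The one-cycles on a fixed GM fourfold have been related to the zero-cycles on double EPW sextics in \cite{Zh} and \cite{LMV}\,; our proofs are independent of those results.

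\subsection*{Notation and Conventions}
We work over $\C$. Chow groups and Chow motives have rational coefficients. An \emph{isomorphism of algebra objects} is an isomorphism of motives $\Gamma\colon\h(X)\to\h(X')$ that commutes with the multiplications\,; it induces an isomorphism of graded rings $\Gamma_*\colon\CH^*(X)\to\CH^*(X')$. A point is \emph{general} (resp.\ \emph{very general}) if it lies outside one (resp.\ countably many) proper Zariski closed subsets. A \emph{family} is a smooth projective morphism onto a smooth variety.

\section{A one-cycle on Gushel--Mukai fourfolds}\label{sec:gm}

In this section we collect the facts on GM fourfolds that will be needed, and we explain how the cycle \eqref{eq:a} interacts with the algebra structure of the motive.

\subsection{Ordinary and special fourfolds}\label{ss:gm}
We refer to \cite{DIM} and to the survey \cite{Deb}. Fix a five-dimensional vector space $V$ and a skew form $\omega$ of rank $4$ on it. Let $M\subset\Gr(2,V)$ be the hyperplane section defined by $\omega$\,; it is a smooth fivefold. Let $B\subset|\cO_M(2)|\simeq\PP^{39}$ be the open set of smooth divisors. A GM fourfold is either \emph{ordinary}, that is, isomorphic to a divisor $X_b$ with $b\in B$, or \emph{special}, that is, a double cover of a smooth four-dimensional linear section $M'$ of $\Gr(2,V)$, branched along a quadric section.

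The varieties $M$ and $M'$ have full exceptional collections \cite[Lemma~2.2]{KP18}. The Euler pairing on their Grothendieck groups is therefore non-degenerate, so that by Riemann--Roch \emph{rational and numerical equivalence agree on $M$ and on $M'$}.

Let $X$ be a GM fourfold. Its non-zero Hodge numbers are \cite[Lemma~4.1]{IM}
\begin{equation}\label{eq:hodge}
h^{p,p}=1\quad(p=0,1,3,4),\qquad h^{2,2}=22,\qquad h^{3,1}=h^{1,3}=1.
\end{equation}
Since $X$ is rationally connected and $\HH^3(X,\Q)=0$, the cycle class map is injective on $\CH^i(X)$ for $i\neq3$\,; for $i=2$ this is due to Bloch and Srinivas \cite{BS}.

Write $h:=c_1(\cU^\vee)$ and $c:=c_2(\cU^\vee)$, where $\cU$ is the tautological subbundle on $\Gr(2,V)$. We use the same letters for the pull-backs of these classes. On the Grassmannian one has
\[
h^6=5,\qquad h^4c=2,\qquad h^2c^2=1,\qquad c_1(\Gr(2,V))=5h,\qquad c_2(\Gr(2,V))=11h^2+c.
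\]
Consequently, on $X$,
\begin{equation}\label{eq:numbers}
h^4=10,\qquad h^2c=4,\qquad c^2=2,\qquad c_1(X)=2h,\qquad c_2(X)=3h^2+c.
\end{equation}
In particular $h^2$ and $c$ are linearly independent, and \eqref{eq:a} becomes
\begin{equation}\label{eq:he}
a_X=h\cdot e,\qquad\text{where } e:=5c-2h^2.
\end{equation}
As $h^2e=0$, the cycle $a_X$ is homologically trivial. Given a family $\cX\to T$ of GM fourfolds, we denote by $a\in\CH^3(\cX)$ the class obtained by applying formula \eqref{eq:a} to the relative tangent bundle. Its formation commutes with base change.

\subsection{The cycle $a_X$ and the algebra structure}

\begin{lem}\label{lem:a}
Let $X$ and $X'$ be GM fourfolds.
\begin{enumerate}[(i)]
\item If $X$ is special, then $a_X=0$.
\item If $\dim\CH^2(X)=2$ and $\varphi\colon\CH^*(X)\to\CH^*(X')$ is an isomorphism of graded $\Q$-algebras, then $\varphi(a_X)=\kappa\,a_{X'}$ for some $\kappa\in\Q^\times$.
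\item If $a_X=0$, or if $X$ has a multiplicative Chow--K\"unneth decomposition, then
\begin{equation}\tag{$\ast$}\label{eq:star}
\text{some $\pi\in\CH^4(X\times X)$ acts as zero on $\HH^4(X,\Q)$ and satisfies $\pi_*a_X=a_X$.}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The cycle $a_X$ is the pull-back of $he\in\CH^3(M')$, which is numerically trivial and hence zero.

$(ii)$ We have $\dim\CH^2(X')=2$ as well. On both fourfolds, $\CH^1=\Q h$, and $\Q e$ is the kernel of the multiplication by $h^2$ from $\CH^2$ to $\CH^4$. Hence $\varphi$ sends $h$ and $e$ to non-zero multiples of $h$ and $e$, and we conclude by \eqref{eq:he}.

$(iii)$ If $a_X=0$, take $\pi=0$. Otherwise let $\pi^0,\dots,\pi^8$ be the projectors of a multiplicative Chow--K\"unneth decomposition. Since $\CH^1(X)$ and $\CH^2(X)$ inject into cohomology, we have $\pi^2_*h=h$ and $\pi^4_*e=e$. Multiplicativity gives $\pi^6_*(he)=he$, and we take $\pi=\pi^6$.
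\end{proof}

\begin{rmk}[Planes and conics]\label{rmk:planes}
The fivefold $M$ contains two kinds of planes. A $\sigma$-plane parametrizes the subspaces $U$ with $V_1\subset U\subset V_4$, and a $\rho$-plane parametrizes those with $U\subset V_3$, where $V_i\subset V$ has dimension $i$. The degrees of $(h^2,c)$ on these planes are $(1,0)$ and $(1,1)$, respectively. On the classes $h^3$ and $he$ of $\CH^3(M)$ they are $(5,2)$ and $(0,1)$. For a $\sigma$-plane $P$ and a $\rho$-plane $P'$, we thus get
\begin{equation}\label{eq:planes}
he=[P']-[P]\qquad\text{and}\qquad 2he=h^3-5[P]\qquad\text{in }\CH^3(M).
\end{equation}
For ordinary $X$, the cycle $a_X$ is therefore the difference of the conics cut out by general planes of the two kinds.
\end{rmk}

\subsection{The period map}\label{ss:period}
Let $G\subset\GL(V)$ be the stabilizer of the line $\C\omega$. It is a connected group of dimension $16$ that acts on $B$, with the scalars acting trivially. GM fourfolds have finite automorphism groups \cite[Theorem~4.1]{DIM}, so all the orbits have dimension $15$. They are the leaves of a foliation of $B$. We write $O_b\subset T_{B,b}$ for the tangent space to the orbit of $b$.

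The Kodaira--Spencer map $T_{B,b}\to\HH^1(X_b,T_{X_b})$ is surjective, because $\HH^1(M,T_M)=0$ and because $\HH^2(M,T_M(-2))=\HH^2(M,\Omega^4_M(2))$ vanishes by Nakano's theorem. By \cite[Theorem~4.4]{DIM}, the local period map of every GM fourfold is a submersion to a $20$-dimensional period domain. The kernel $K_b\subset T_{B,b}$ of the differential of the period map therefore satisfies
\begin{equation}\label{eq:dim}
O_b\subset K_b,\qquad\dim O_b=15,\qquad\dim K_b=19\qquad\text{for all } b\in B.
\end{equation}
Another consequence \cite[Corollary~4.6]{DIM} is that, for very general $b$, the Hodge classes in $\HH^4(X_b,\Q)$ are spanned by $h^2$ and $c$. For such $b$ we have $\dim\CH^2(X_b)=2$.

\section{Infinitesimal invariants of one-cycles}\label{sec:inf}

This section adapts the infinitesimal invariants of \cite{Vo94} to our situation. The shape of the Hodge diamond \eqref{eq:hodge} makes the construction short.

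\subsection{Spreading out}\label{ss:spread}
We will use three standard facts about a family $\mathcal Y\to T$\,; see \cite[\S3.1]{Vo14}.
\begin{enumerate}[(S1)]
\item There are countably many smooth irreducible varieties $T_i$ over $T$ and cycle classes on $\mathcal Y\times_TT_i$ whose restrictions to the fibers yield all cycle classes on all fibers of $\mathcal Y\to T$.
\item If $z\in\CH^*(\mathcal Y)$, the set of $t\in T$ with $z_t=0$ is a countable union of closed subsets.
\item If $z_t=0$ for all $t$, then $z$ vanishes over a dense open subset of $T$.
\end{enumerate}
Consider data consisting of a point of $T$ and of finitely many correspondences on the fibers, subject to finitely many identities in Chow groups or in cohomology. By (S1) and (S2), all such data are parametrized by countably many smooth irreducible varieties carrying relative correspondences.

\subsection{The invariant}
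Let $f\colon\cX\to T$ be a family of GM fourfolds and set $\cH^{p,q}:=R^qf_*\Omega^p_{\cX/T}$. For $v\in T_{T,t}$, let $\overline\nabla_v\colon\HH^{p,q}(X_t)\to\HH^{p-1,q+1}(X_t)$ be the cup product with the Kodaira--Spencer class. The kernel of the differential of the period map is
\[
K_t:=\{v \mid \overline\nabla_v=0\text{ on }\HH^{3,1}(X_t)\}=\{v\mid\overline\nabla_v=0\text{ on }\HH^{2,2}(X_t)\},
\]
where the two conditions are equivalent by Serre duality. For $T=B$ this is the space introduced in \S\ref{ss:period}. Since $\cH^{0,3}=\cH^{0,4}=0$, we may identify $R^3f_*\Omega^1_\cX$ with $\cH^{1,3}$.

\begin{lem}\label{lem:seq}
There is an exact sequence
\[
\Omega^1_T\otimes\cH^{2,2}\xrightarrow{\ \overline\nabla\ }\Omega^2_T\otimes\cH^{1,3}\xrightarrow{\ m\ }R^3f_*\Omega^3_\cX\longrightarrow\cH^{3,3},
\]
in which $m$ is the product of a two-form on $T$ with a section of $R^3f_*\Omega^1_\cX$.
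\end{lem}

\begin{proof}
Filter $\Omega^3_\cX$ by the subsheaves $L^i:=f^*\Omega^i_T\wedge\Omega_\cX^{3-i}$, so that $R^qf_*(L^i/L^{i+1})=\Omega^i_T\otimes\cH^{3-i,q}$. As $\cH^{3,2}=0$, the kernel of the last map is $R^3f_*L^1$. As $\cH^{2,3}=0$, this sheaf is the cokernel of the connecting map $\Omega^1_T\otimes\cH^{2,2}\to R^3f_*L^2$. Finally, the vanishing of $\cH^{0,3}$ and $\cH^{0,4}$ gives $R^3f_*L^2=\Omega^2_T\otimes\cH^{1,3}$, and the connecting map is then, up to sign, the cup product with the Kodaira--Spencer class.
\end{proof}

\begin{defn}\label{def:inv}
Let $z\in\CH^3(\cX)$ be homologically trivial on the fibers. By Lemma~\ref{lem:seq}, over any affine open subset of $T$ its class $\cl(z)\in\HH^3(\cX,\Omega^3_\cX)$ is of the form $m(\theta)$ for a section $\theta$ of $\Omega^2_T\otimes\cH^{1,3}$. We say that $\theta$ \emph{represents} $z$. The \emph{infinitesimal invariant} of $z$ at $t$ is the alternating form
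\[
\delta_t(z):=\theta_t|_{K_t}\colon\ {\textstyle\bigwedge^2}K_t\longrightarrow\HH^{1,3}(X_t).
\]
It does not depend on the choice of $\theta$, because the image of $\overline\nabla$ vanishes on $\bigwedge^2K_t$.
\end{defn}

If the periods are locally constant, then $K_t=T_{T,t}$ for all $t$, and $\delta(z)$ is a global section of $\Omega^2_T\otimes\cH^{1,3}$.

\begin{lem}\label{lem:funct}
Let $z$ be as in Definition~\ref{def:inv}.
\begin{enumerate}[(i)]
\item Let $u\colon T'\to T$ be a morphism of smooth varieties and let $t=u(t')$. Then $K_{t'}=du^{-1}(K_t)$, and $\delta_{t'}(u^*z)$ is the pull-back of $\delta_t(z)$ by $du$.
\item Let $\cX'\to T$ be a second family of GM fourfolds and let $\Gamma\in\CH^4(\cX\times_T\cX')$. If $\theta$ represents $z$, then $(\id\otimes\Gamma_*)\theta$ represents $\Gamma_*z$.
\end{enumerate}
\end{lem}

\begin{proof}
Item $(i)$ holds because cycle classes, Kodaira--Spencer classes and the map $m$ commute with pull-back. For $(ii)$, assume that $T$ is affine. The correspondence $\Gamma$ acts on $\bigoplus_{p,q}\HH^q(\cX,\Omega^p_\cX)$, compatibly with cycle classes and with restriction to the fibers. By the projection formula, this action commutes with the product by forms on $T$. Hence $\cl(\Gamma_*z)=\Gamma_*m(\theta)=m\bigl((\id\otimes\Gamma_*)\theta\bigr)$.
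\end{proof}

\begin{lem}\label{lem:orbit}
For every $b\in B$, the form $\delta_b(a)$ factors through the four-dimensional space $K_b/O_b$. The set $B^\circ:=\{b\in B\mid\delta_b(a)\neq0\}$ is Zariski open.
\end{lem}

\begin{proof}
The pull-backs of the universal family by the action and by the projection $G\times B\to B$ are isomorphic. Applying Lemma~\ref{lem:funct}$(i)$ to both maps at the point $(1,b)$, we find
\[
\delta_b(a)(v+w,v'+w')=\delta_b(a)(v,v')\qquad\text{for all }v,v'\in K_b\text{ and }w,w'\in O_b.
\]
This is the first assertion. By \eqref{eq:dim} the spaces $K_b$ form a subbundle $K\subset T_B$, and $\delta(a)$ is a regular section of $\bigwedge^2K^\vee\otimes\cH^{1,3}$. This gives the second.
\end{proof}

\section{Fourfolds containing a plane}\label{sec:plane}

Here we show that $B^\circ$ is not empty, and we deduce Theorem~\ref{thm:form}.

\subsection{A construction from pointed K3 surfaces}
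The following construction goes back to Roth and Prokhorov \cite{Pr}\,; see \cite[Proposition~7.1]{DIM} and its proof.

\begin{thm}[Roth, Prokhorov, Debarre--Iliev--Manivel]\label{thm:roth}
Let $S\subset\PP^6$ be a general K3 surface of degree $10$ and let $p\in S$ be a general point. The projection from $p$ embeds $\widetilde S:=\Bl_pS$ in $\PP^5$. There are a smooth quadric $Y\subset\PP^5$ containing $\widetilde S$, an ordinary GM fourfold $X$ containing a $\sigma$-plane $P$, and an isomorphism
\[
\widetilde X:=\Bl_PX\simeq\Bl_{\widetilde S}Y.
\]
The resulting birational map $X\dashrightarrow Y$ is the projection from $P$, and its inverse is given by the cubics containing $\widetilde S$.
\end{thm}

Let $F\subset\widetilde X$ be the exceptional divisor over $P$, and let $E\subset\widetilde X$ be the exceptional divisor over $\widetilde S$. The natural morphisms $r\colon E\to X$ and $q\colon E\to\widetilde S\to S$ define a correspondence $\Psi\in\CH^3(X\times S)$ with $\Psi_*=q_*r^*$. By the blow-up formula, applied to both blow-ups,
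\begin{equation}\label{eq:psi}
\Psi^*\colon\HH^{2,0}(S)\longrightarrow\HH^{3,1}(X)\quad\text{is an isomorphism.}
\end{equation}
Recall from \cite{BV} that there is a class $o_S\in\CH^2(S)$ of degree one such that $c_2(S)=24\,o_S$ and such that the product of any two divisors is a multiple of $o_S$.

\begin{prop}\label{prop:compute}
We have $\Psi_*a_X=2(o_S-p)$ in $\CH^2(S)$.
\end{prop}

\begin{proof}
Restricting the second identity of \eqref{eq:planes} to the divisor $X\in|2h|$, which contains $P$, we get
\[
2a_X=h^3-10\,h\cdot[P]\quad\text{in }\CH^3(X).
\]
Since $c_1(N_{P/X})=-h|_P$, the excess intersection formula shows that the pull-back of $[P]$ to $\widetilde X$ is $-F(h+F)$. The pull-back of $2a_X$ is thus
\begin{equation}\label{eq:pull}
h^3+10\,hF(h+F).
\end{equation}

Let $H$ be the hyperplane class of $Y$. By Theorem~\ref{thm:roth}, we have $H=h-F$ and $h=3H-E$ on $\widetilde X$. With $\xi:=-E|_E$, this gives
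\[
h|_E=3H+\xi\qquad\text{and}\qquad F|_E=2H+\xi.
\]
Since $H^3=0$ on $E$, we obtain
\begin{equation}\label{eq:expand}
h^3|_E=27H^2\xi+9H\xi^2+\xi^3,\qquad hF(h+F)|_E=37H^2\xi+15H\xi^2+2\xi^3.
\end{equation}

We now compute on $\widetilde S$, identifying $\CH^2(\widetilde S)$ with $\CH^2(S)$. Let $C$ be the exceptional curve and let $L$ be the pull-back of the polarization of $S$, so that $H=L-C$ and $K_{\widetilde S}=C$. Then
\[
H^2=10\,o_S-p,\qquad HC=p,\qquad C^2=-p,\qquad c_2(\widetilde S)=24\,o_S+p.
\]
As $c_1(Y)=4H$ and $c_2(Y)=7H^2$, the normal bundle $N$ of $\widetilde S$ in $Y$ has Chern classes
\[
c_1(N)=4H+C,\qquad c_2(N)=7H^2-c_2(\widetilde S)+C(4H+C)=46\,o_S-5p.
\]
In particular $c_1(N)^2=160\,o_S-9p$. The relation $\xi^2+c_1(N)\xi+c_2(N)=0$ on $E$ yields
\begin{align*}
q_*(H^2\xi)&=H^2=10\,o_S-p,\\
q_*(H\xi^2)&=-H\,c_1(N)=-40\,o_S+3p,\\
q_*(\xi^3)&=c_1(N)^2-c_2(N)=114\,o_S-4p.
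\end{align*}
Substituting in \eqref{eq:expand}, we find
\[
q_*\bigl(h^3|_E\bigr)=24\,o_S-4p\qquad\text{and}\qquad q_*\bigl(hF(h+F)|_E\bigr)=-2\,o_S.
\]
By \eqref{eq:pull}, it follows that $\Psi_*(2a_X)=4\,o_S-4p$.
\end{proof}

\begin{prop}\label{prop:nonzero}
The open set $B^\circ$ is not empty.
\end{prop}

\begin{proof}
Fix $S$ as in Theorem~\ref{thm:roth} and a non-zero two-form $\sigma$ on $S$. Consider the triples $(p,b,\Psi)$ with $p\in S$, $b\in B$ and $\Psi\in\CH^3(X_b\times S)$ such that $\Psi^*\sigma\neq0$ and $\Psi_*a_{X_b}=2(o_S-p)$. By \eqref{eq:psi} and Proposition~\ref{prop:compute}, every general point of $S$ occurs in such a triple. By \S\ref{ss:spread}, we can therefore find a smooth irreducible affine variety $T$, a dominant morphism $g\colon T\to S$, a morphism $u\colon T\to B$ with pulled-back family $\cX\to T$, and a class $\Psi\in\CH^3(\cX\times S)$, such that $\Psi_t^*\sigma\neq0$ for all $t$ and
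\begin{equation}\label{eq:family}
\Psi_*a=2\,(T\times o_S)-2\,\Gamma_g\quad\text{in }\CH^2(T\times S).
\end{equation}
Here $\Gamma_g$ is the graph of $g$. The classes $\Psi_t^*\sigma$ form a flat generator of $\cH^{3,1}$, so $K_t=T_{T,t}$ for all $t$.

Suppose that $\delta_t(a)=0$ for all $t\in T$. A section $\theta$ representing $a$ then vanishes identically, so that $\cl(a)=0$ in $\HH^3(\cX,\Omega^3_\cX)$. Hence the class of $\Psi_*a$ in $\HH^2(T\times S,\Omega^2_{T\times S})$ is zero, and so is the map $\HH^0(S,\Omega^2_S)\to\HH^0(T,\Omega^2_T)$ that it induces. But by \eqref{eq:family} this map sends $\sigma$ to $-2\,g^*\sigma$, which is non-zero because $g$ is dominant. Thus $\delta_t(a)\neq0$ for some $t$, and $u(t)\in B^\circ$ by Lemma~\ref{lem:funct}$(i)$.
\end{proof}

\subsection{Period partners, following Debarre--Kuznetsov and O'Grady}\label{ss:epw}
Let $V_6$ be a vector space of dimension $6$, and let $A\subset\bigwedge^3V_6$ be Lagrangian for the wedge product. For $k\geq1$, let $Z_A^k\subset\PP(V_6^\vee)$ be the set of hyperplanes $V_5\subset V_6$ with $\dim(A\cap\bigwedge^3V_5)=k$, and let $Z_A$ be the union of these sets. Every GM fourfold has an associated Lagrangian, well defined up to $\GL(V_6)$, and the resulting morphism from $B$ to the moduli space of Lagrangians is dominant. For general $A$ the following hold\,; see \cite[\S3]{Deb} for an overview.
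\begin{enumerate}[(a)]
\item The set $Z_A=Z_A^1\cup Z_A^2$ is an integral sextic hypersurface with smooth locus $Z_A^1$, and $Z_A^2$ is a surface. There is a double cover $\widetilde Z_A\to Z_A$, \'etale over $Z_A^1$, such that $\widetilde Z_A$ is a hyper-K\"ahler fourfold \cite[Theorem~1.1]{OG}.
\item The isomorphism classes of ordinary (resp.\ special) GM fourfolds with Lagrangian $A$ correspond to the points of $Z_A^1$ (resp.\ $Z_A^2$) modulo a finite group. The ordinary ones form a family over $Z_A^1$. Its fiber over $V_5$ is a quadric section of the hyperplane section of $\Gr(2,V_5)$ defined by the line $A\cap\bigwedge^3V_5$ (\cite[Theorems~3.10 and~3.16]{DK18}, \cite{DK20}).
\item All GM fourfolds with Lagrangian $A$ have isomorphic Hodge structures on $\HH^4(-,\Q)$ \cite[Theorem~5.1]{DK19}. In particular, the periods of the family over $Z_A^1$ are locally constant.
\end{enumerate}

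\subsection{Proof of Theorem~\ref{thm:form}}\label{ss:form}
Let $\cP\to Z_A^1$ be the $G$-torsor of isomorphisms $V_5\simeq V$ that carry the hyperplane section in (b) to $M$. It is smooth and irreducible. It comes with a $G$-equivariant morphism $u\colon\cP\to B$ such that the families over $Z_A^1$ and over $B$ have isomorphic pull-backs to $\cP$. The image of $u$ consists of all $b$ such that $X_b$ has Lagrangian $A$. By (b) and \eqref{eq:dim}, this image has dimension $4+15=19$. By Proposition~\ref{prop:nonzero}, it meets $B^\circ$ when $A$ is general.

Let $x\in\cP$ be general and set $b=u(x)$, so that $b\in B^\circ$. The image of $du_x$ has dimension $19$ and is contained in $K_b$ by (c). It is therefore equal to $K_b$. By Lemma~\ref{lem:funct}$(i)$ we have $\delta_x(a)\neq0$. By the same lemma, the section $\delta(a)$ of $\Omega^2\otimes\cH^{1,3}$ on $Z_A^1$ is not identically zero.

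The preimage of $Z_A^1$ in $\widetilde Z_A$ is the complement of a surface in a simply connected smooth fourfold, so it is simply connected. On it, the flat line bundle $\cH^{1,3}$ is trivial, and $\delta(a)$ becomes a non-zero holomorphic two-form. This form extends to $\widetilde Z_A$ by Hartogs' theorem. Since $\HH^0(\widetilde Z_A,\Omega^2)$ is spanned by a symplectic form, the theorem follows.\qed

\begin{prop}\label{prop:rank}
For general $b\in B$, the form $\delta_b(a)$ has rank $4$.
\end{prop}

\begin{proof}
The Lagrangian $A$ of $X_b$ is general, and $b=u(x)$ for some $x\in\cP$, in the notation above. By Theorem~\ref{thm:form} and the smoothness of $\cP\to Z^1_A$, the form $\delta_x(a)$ has rank $4$. It is a pull-back of $\delta_b(a)$, whose rank is at most $4$ by Lemma~\ref{lem:orbit}.
\end{proof}

\section{Consequences for the algebra structure}

We can now prove Theorems~\ref{thm:mck} and~\ref{thm:torelli}, together with Corollary~\ref{cor:rings}.

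\subsection{Proof of Theorem~\ref{thm:mck}}
Since $c_1(X)^3$ has non-zero degree, it is linearly independent from $c_1(X)\,c_2(X)$ if and only if $a_X\neq0$. In view of Lemma~\ref{lem:a}$(iii)$, both assertions of the theorem follow from item $(i)$ below.

\begin{prop}\label{prop:star}
\leavevmode
\begin{enumerate}[(i)]
\item For very general $b\in B$, the fourfold $X_b$ does not satisfy \eqref{eq:star}.
\item For general $A$, the points of $Z_A^1$ whose fourfold satisfies \eqref{eq:star} lie in a countable union of subvarieties of dimension at most $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ denote either $B$ or $Z_A^1$. By \S\ref{ss:spread}, the pairs consisting of a point of $W$ and of a correspondence $\pi$ as in \eqref{eq:star} are parametrized by countably many smooth irreducible varieties. Let $u\colon T\to W$ be one of them, with relative correspondence $\pi$. By (S3), we have $\pi_*a=a$ over a dense affine open subset of $T$. If $\theta$ represents $a$ there, then so does $(\id\otimes\pi_*)\theta$, by Lemma~\ref{lem:funct}$(ii)$. This last section is zero, because $\pi$ acts as zero on $\cH^{1,3}$. Hence $\delta_t(a)=0$ for general $t\in T$.

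Suppose that $W=B$ and that $u$ is dominant. For general $t$, the point $u(t)$ lies in $B^\circ$ and $du$ maps $K_t$ onto $K_{u(t)}$. This contradicts Lemma~\ref{lem:funct}$(i)$, and $(i)$ is proved. If $W=Z_A^1$, then for general $t$ the image of $du_t$ is isotropic for the symplectic form of Theorem~\ref{thm:form}. Thus $\dim u(T)\leq2$, which proves $(ii)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:rings}}
Let $X$ be very general. Then $\dim\CH^2(X)=2$, and $a_X\neq0$ by Theorem~\ref{thm:mck}. By (a) and (b) of \S\ref{ss:epw}, $X$ has a special period partner $X'$, and $a_{X'}=0$ by Lemma~\ref{lem:a}$(i)$. Lemma~\ref{lem:a}$(ii)$ now excludes any isomorphism of graded algebras between $\CH^*(X)$ and $\CH^*(X')$.\qed

\subsection{Proof of Theorem~\ref{thm:torelli}}
The argument just given shows that $X'$ must be ordinary. We therefore consider the triples $(b,b',\Gamma)$ with $b,b'\in B$ and $\Gamma\colon\h(X_b)\to\h(X_{b'})$ an isomorphism of algebra objects. Once the inverse of $\Gamma$ is included in the data, the conditions on $\Gamma$ are identities in Chow groups. By \S\ref{ss:spread}, the triples are thus parametrized by countably many smooth irreducible varieties $T$, each equipped with two morphisms $u,u'\colon T\to B$ and with a relative correspondence $\Gamma$ between the pulled-back families $\cX$ and $\cX'$.

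\begin{lem}\label{lem:rigid}
Let $(T,u,u',\Gamma)$ be such a family of isomorphisms, with $u$ dominant. There is a dense open subset of $T$ on which $u$ is smooth and $du'(\ker du_t)\subset O_{u'(t)}$ for all $t$.
\end{lem}

\begin{proof}
Write $a$ and $a'$ for the cycles \eqref{eq:a} on $\cX$ and $\cX'$. For very general $t$ we have $\dim\CH^2(X_t)=2$, so that $\Gamma_{t*}a_t=\kappa_t\,a'_t$ with $\kappa_t\in\Q^\times$ by Lemma~\ref{lem:a}$(ii)$. Since $\Q^\times$ is countable, (S2) shows that a single value $\kappa$ works for all $t$. After shrinking $T$, we may assume that $\Gamma_*a=\kappa\,a'$ in $\CH^3(\cX')$, that $u$ is smooth and, by Proposition~\ref{prop:rank}, that $\delta_{u(t)}(a)$ has rank $4$ for all $t$.

Fix $t\in T$ and set $b=u(t)$ and $b'=u'(t)$. The correspondence $\Gamma$ induces an isomorphism of variations of Hodge structure. Hence the space $K_t$ is the same for the two families\,:
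\[
K_t=du^{-1}(K_b)=du'^{-1}(K_{b'}).
\]
The map $du\colon K_t\to K_b$ is surjective. By Lemma~\ref{lem:funct}$(i)$, the form $\delta_t(a)$ has rank $4$ and its radical contains $\ker du_t$. By Lemma~\ref{lem:funct}$(ii)$, we have $\kappa\,\delta_t(a')=\Gamma_{t*}\circ\delta_t(a)$, so $\delta_t(a')$ has the same rank and the same radical.

On the other hand, by Lemma~\ref{lem:orbit}, the form $\delta_t(a')$ is pulled back along the map
\[
K_t\longrightarrow K_{b'}/O_{b'}
\]
induced by $du'$, whose target has dimension $4$. The kernel of this map has codimension at most $4$ and is contained in the radical, which has codimension $4$. The two subspaces therefore coincide, and $du'(\ker du_t)\subset O_{b'}$.
\end{proof}

For each $T$ such that $u$ is dominant, we stratify the complement of the open set of Lemma~\ref{lem:rigid} into smooth irreducible pieces and apply the lemma again to those that dominate $B$. By induction on the dimension, we may assume that for each of our countably many varieties $T$, either $u$ is not dominant, or the conclusion of the lemma holds on all of $T$.

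Let $b\in B$ be very general. It does not lie in the image of any non-dominant $u$. For the remaining varieties $T$, the fiber $u^{-1}(b)$ is smooth, and the restriction of $u'$ to it is everywhere tangent to the foliation of $B$ by $G$-orbits. Each connected component of this fiber is therefore mapped into a single orbit. It follows that the points $b'$ with $\h(X_{b'})\simeq\h(X_b)$ as algebra objects lie in countably many $G$-orbits. The fourfolds in one orbit are isomorphic, and the theorem is proved.\qed

\subsection{The locus where a multiplicative decomposition may exist}
Proposition~\ref{prop:star}$(ii)$ bounds the set of GM fourfolds with a multiplicative Chow--K\"unneth decomposition, but it does not determine this set. The cycle $a_X$ cannot give a better bound on the dimension inside $Z_A$, since it vanishes along the surface $Z_A^2$ of special fourfolds. We leave open the following

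\begin{ques}
Does every GM fourfold $X$ with $a_X=0$ admit a multiplicative Chow--K\"unneth decomposition\,?
\end{ques}

\end{document}
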